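\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\pphi}{\bm{\varphi}}
\newcommand{\ppsi}{\bm{\psi}}
\newcommand{\eps}{\bm{\varepsilon}}
\newcommand{\cc}{\bm{c}}
\newcommand{\dd}{\bm{d}}
\newcommand{\ww}{\bm{w}}
\newcommand{\xx}{\bm{x}}
\newcommand{\ee}{\bm{e}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Nodal Decompositions from a Minimal Signing}
\author{Claude}
\date{Autonomous unpublished manuscript}

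\begin{abstract}
McKenzie and Urschel proved that a positive fraction of the orthonormal eigenbases of an irreducible symmetric matrix obey a Courant-type bound: once its zeros are suitably signed, the $k^{th}$ eigenvector splits into at most $k+\mathsf{f}$ nodal subgraphs, where $\mathsf{f}$ is the frustration index. We give a short proof of this theorem. We choose an eigenvector and a signing with as few domains as possible, and count dimensions. We also give a short proof of their $o(n)$ bound for signed Erd\H{o}s-R\'enyi graphs. It applies to all eigenvectors at once and yields the order $n/\log n$ that they conjectured.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Courant \cite{courant}, the zeros of the $k^{th}$ Dirichlet eigenfunction of a domain cut it into at most $k$ pieces. The discrete counterpart concerns generalized Laplacians, the symmetric matrices with non-positive off-diagonal entries. For these the bound $k$ persists as long as the eigenvector has no zero entry; see Fiedler \cite{fiedler} for trees, and Friedman \cite{friedman} and Duval and Reiner \cite{duval} for general graphs. Zero entries are a real obstacle. Davies, Gladwell, Leydold, and Stadler \cite{davies} showed that, on a connected graph, an eigenvalue of index $k$ and multiplicity $r$ gives at most $k$ weak and $k+r-1$ strong nodal domains. Gladwell and Zhu \cite{gladwell} found an orthonormal eigenbasis whose $k^{th}$ vector has at most $k$ strong domains. However, weak domains may overlap, and strong domains need not cover the graph.

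To obtain a partition of the vertices, one can give each zero entry a sign. Following work with Zikatanov on the second eigenvalue \cite{uz}, Urschel \cite{urschel} proved that a positive proportion of the $k^{th}$ eigenspace of an irreducible generalized Laplacian can be signed so as to have at most $k$ domains. For arbitrary symmetric matrices, Mohammadian \cite{mohammadian} and Ge and Liu \cite{ge} bounded the number of path nodal domains. McKenzie and Urschel \cite{mu} introduced the stricter notion of a nodal subgraph, and extended Urschel's theorem to all irreducible symmetric matrices and to entire orthonormal bases. Their proof encodes the common zeros of an eigenspace in a bipartite graph, parameterizes the eigenspace by an echelon form adapted to that graph, and solves for the signs and the orthogonality relations one variable at a time.

Two recent papers revisit this subject. Friedman, Ling, and Saha \cite{fls} use perturbation theory to produce, for a generalized Laplacian, an orthogonal eigenbasis with signings of the above kind. They obtain sharper bounds in the upper half of each eigenspace (which we do not pursue), and note that their method recovers only part of \cite{urschel}. Lin \cite{lin} derives the strong and weak nodal domain theorems from a common inertia inequality.

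Here we prove the eigenbasis theorem of \cite{mu}, including its assertion of positive measure, with no analysis of the zero set and no perturbation of the matrix. We also reprove and strengthen the other main result of \cite{mu}, on random signed graphs. Both proofs use only elementary linear algebra and probability.

\subsection{Definitions, Notation, and Results}

Let $M$ be a real symmetric $n\times n$ matrix with eigenvalues $\lambda_1\le\dots\le\lambda_n$. Its graph $G=([n],E)$ has an edge $\{i,j\}$ whenever $i\ne j$ and $M_{ij}\neq0$, and $M$ is irreducible when $G$ is connected. The eigenspace of $\lambda$ is $E_\lambda$. If $\lambda$ first occurs in the list as $\lambda_k$, we call $k$ its index. We write $\circ$ for the entrywise product, apply $\sgn$ entrywise, and denote the standard basis vectors by $\ee_i$ and the all-ones vector by $\bm 1$. Logarithms are natural.

\begin{definition}
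A \emph{state} is a vector $\eps\in\{\pm1\}^n$. It is a \emph{signing} of $\xx\in\R^n$ if $\eps(i)=\sgn \xx(i)$ whenever $\xx(i)\ne0$. An edge $\{i,j\}$ is \emph{good} for $\eps$ if $M_{ij}\eps(i)\eps(j)<0$, and \emph{bad} otherwise. The \emph{frustration index} $\ff$ is the least number of bad edges that a state can have.
\end{definition}

\begin{definition}
The \emph{path domains} of a state $\eps$ are the connected components of the graph on $[n]$ formed by its good edges, and $\kappa(\eps)$ is their number. A \emph{nodal subgraph} is a connected induced subgraph of $G$ with no bad edge. The \emph{nodal count} $\NN(\eps)$ is the least number of nodal subgraphs whose vertex sets partition $[n]$. If $\xx$ has no zero entry, we put $\NN(\xx)=\NN(\sgn\xx)$.
\end{definition}

Let $\mathcal B$ be the set of orthonormal bases $(\pphi_1,\dots,\pphi_n)$ of $\R^n$ with $M\pphi_k=\lambda_k\pphi_k$ for all $k$. It is a copy of a product of orthogonal groups, one for each eigenspace, so each non-empty open subset of $\mathcal B$ has co-dimension zero and positive Haar measure. The following statement therefore contains \cite[Theorem 1.3]{mu}.

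\begin{theorem}\label{thm:basis}
Let $M$ be symmetric and irreducible. There are a non-empty open set $\Phi\subset\mathcal B$ and states $\eps_1,\dots,\eps_n$ such that $\eps_k$ is a signing of $\pphi_k$ for every $(\pphi_1,\dots,\pphi_n)\in\Phi$ and every $k$, and
\[
\kappa(\eps_k)\le k,\qquad \NN(\eps_k)\le k+\ff,\qquad k=1,\dots,n.
\]
\end{theorem}

Section \ref{sec:classical} proves two standard lemmas. The proof of Theorem \ref{thm:basis}, in Section \ref{sec:basis}, then has three steps.
\begin{enumerate}
\item In any subspace $W\subset E_\lambda$, minimize $\kappa$ over the vectors of largest support and their signings. Minimality forces Courant's test space to meet $W$ in a line, which improves the usual bound by $\dim W-1$.
\item Apply this repeatedly, each time in the orthogonal complement of the vectors already chosen.
\item Observe that a basis whose vectors have the largest possible supports keeps its signs under small changes.
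\end{enumerate}
Joining domains by reversing the sign of part of an eigenvector is already the mechanism of \cite{urschel,mu}, and the use of successive orthogonal complements goes back to \cite{gladwell}. What we add is the extremal choice in Step (1), which makes it unnecessary to work out which reversals are available.

In Section \ref{sec:random} we turn to the signed Erd\H{o}s-R\'enyi graph $G(n,p,q)$, where $p,q>0$ are fixed and $p+q\le1$. Its adjacency matrix $A$ is symmetric with zero diagonal. The entries above the diagonal are independent, and equal $1$, $-1$, $0$ with probabilities $p$, $q$, $1-p-q$. We may take $M=A$ or $M=-A$, and we put $\rho=\min\{p,q\}$. The only property we use is that, for a fixed state, the pairs of vertices behave independently, and each is a good edge with probability at least $\rho$ and a bad edge with probability at least $\rho$.

\begin{theorem}\label{thm:random}
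For all large $n$, with probability at least $1-e^{-n}$, every state $\eps$ on $G(n,p,q)$ satisfies
\[
\NN(\eps)\le 3\log(1/\rho)\,\frac{n}{\log n}.
\]
\end{theorem}

In particular, the bound holds simultaneously for all non-vanishing eigenvectors, and for all signings of any others. This contains \cite[Theorem 1.4]{mu}, which gives $\NN(\pphi)=o(n)$ for one bulk eigenvector with probability $1-O(n^{-\gamma})$. That proof uses quantum ergodicity, eigenvector delocalization, and polynomial approximation. We avoid these by making the failure probability for one state small enough to sum over all $2^n$ states.

A matching lower bound is \cite[Proposition 1.7]{mu}, and we close the introduction by recalling its proof. Together, the two bounds give the order $n/\log n$ predicted in \cite[Conjecture 1.5]{mu}, with no restriction to the bulk.

\begin{proposition}\label{prop:lower}
With probability $1-n^{-\Omega(\log n)}$, every state $\eps$ on $G(n,p,q)$ satisfies $\NN(\eps)\ge \rho n/(5\log n)$.
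\end{proposition}

\begin{proof}
Let $h=\lceil 4\rho^{-1}\log n\rceil+1$. The probability that some $h$ vertices can be given signs so that they span no bad edge is at most
\[
(2n)^h(1-\rho)^{\binom h2}\le\big(2ne^{-\rho(h-1)/2}\big)^h\le(2/n)^h .
\]
Outside this event, and for large $n$, each nodal subgraph of each state has at most $h-1\le5\rho^{-1}\log n$ vertices.
\end{proof}

\section{Two Classical Estimates}\label{sec:classical}

In this section, we record the discrete form of Courant's test-function argument and a comparison between the two nodal counts.

\subsection{Courant's Test Space}

For a state $\eps$, let $C(\eps)\subset\R^n$ be the space of vectors that are constant on each path domain of $\eps$. Its dimension is $\kappa(\eps)$. The computation below is standard; see \cite{duval,davies,lin,mu}.

\begin{lemma}\label{lem:courant}
Let $\pphi\in E_\lambda$, let $\eps$ be a signing of $\pphi$, and let $K$ be the number of eigenvalues of $M$ that are at most $\lambda$, counted with multiplicity. Then the space
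\[
U=\{\cc\circ\pphi+\ww \mid \cc\in C(\eps),\ \ww\in E_\lambda\}
\]
has dimension at most $K$.
\end{lemma}

\begin{proof}
Let $L=M-\lambda I$ and $\xx=\cc\circ\pphi+\ww\in U$. Using first $L\ww=0$ and then $L\pphi=0$,
\begin{align*}
\xx^TL\xx&=\sum_{i,j}L_{ij}\pphi(i)\pphi(j)\,\cc(i)\cc(j)
=\sum_{i,j}L_{ij}\pphi(i)\pphi(j)\big(\cc(i)\cc(j)-\cc(i)^2\big)\\
&=-\sum_{\{i,j\}\in E}M_{ij}\pphi(i)\pphi(j)\big(\cc(i)-\cc(j)\big)^2 .
\end{align*}
A good edge has $\cc(i)=\cc(j)$, and a bad edge has $M_{ij}\pphi(i)\pphi(j)\ge0$. Hence $\xx^TL\xx\le0$. It follows that $U$ meets the span of the eigenvectors with eigenvalue greater than $\lambda$ only in zero, and this span has dimension $n-K$.
\end{proof}

\subsection{From Path Domains to Nodal Subgraphs}

The next inequality is used in the proof of \cite[Proposition 2.1]{mu}. We include the details.

\begin{lemma}\label{lem:frustration}
Every state $\eps$ satisfies $\NN(\eps)\le\kappa(\eps)+\ff$.
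\end{lemma}

\begin{proof}
Let $\bm\tau$ be a state whose set $F$ of bad edges has size $\ff$. An edge outside $F$ is good for $\eps$ exactly when $\eps\circ\bm\tau$ takes the same value at its two ends.

In each path domain of $\eps$, choose a spanning tree of edges that are good for $\eps$. Go through the edges of $F$, and whenever the two ends of one lie in the same tree, delete an edge of the path between them in that tree. We are left with at most $\kappa(\eps)+\ff$ trees, none containing both ends of an edge of $F$. The edges of these trees are good and lie outside $F$, so $\eps\circ\bm\tau$ is constant on each tree. Therefore every edge of $G$ with both ends in one tree is good, and each tree spans a nodal subgraph.
\end{proof}

\section{Orthonormal Eigenbases with Few Nodal Domains}\label{sec:basis}

In this section, $M$ is irreducible and we prove Theorem \ref{thm:basis}. For a subspace $W\subset\R^n$, let $\supp W$ be the set of coordinates at which some vector of $W$ is non-zero. Call $\xx\in W$ \emph{full in $W$} if it is non-zero at every coordinate of $\supp W$. Full vectors exist, because finitely many proper subspaces cannot cover $W$. They also have stable signs:
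\begin{equation}\label{eq:stable}
\text{if $\xx$ is full in $W$, then $\sgn\bm y=\sgn\xx$ for all $\bm y\in W$ close enough to $\xx$.}
\end{equation}
Indeed, the entries in $\supp W$ keep their signs by continuity, and the others remain zero.

\subsection{Part I: A Minimal Signing}

\begin{proposition}\label{prop:key}
Let $W$ be a non-zero subspace of $E_\lambda$, and let $K$ be as in Lemma \ref{lem:courant}. Some vector that is full in $W$ has a signing $\eps$ with
\[
\kappa(\eps)\le K-\dim W+1 .
\]
\end{proposition}

\begin{proof}
Among all pairs $(\pphi,\eps)$ with $\pphi$ full in $W$ and $\eps$ a signing of $\pphi$, choose one that minimizes $\kappa(\eps)$. We claim that
\begin{equation}\label{eq:rigid}
\text{if $\cc\in C(\eps)$ and $\cc\circ\pphi\in W$, then $\cc$ is a multiple of $\bm1$.}
\end{equation}
Suppose that some $\cc$ violates this. Choose a number $t$ such that $\dd=\cc-t\bm1$ has entries of both signs and no zero entry, and put
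\[
\pphi'=\dd\circ\pphi=\cc\circ\pphi-t\pphi,\qquad \eps'=\sgn(\dd)\circ\eps .
\]
Then $\pphi'$ is full in $W$, and $\eps'$ is a signing of $\pphi'$. Since $\dd$ is constant on each path domain of $\eps$, every edge that is good for $\eps$ is good for $\eps'$. Since $G$ is connected, some edge $\{i,j\}$ has $\dd(i)>0>\dd(j)$. This edge joins two different path domains of $\eps$, so it is bad for $\eps$, and hence good for $\eps'$. Thus $\kappa(\eps')<\kappa(\eps)$, a contradiction.

By \eqref{eq:rigid}, the kernel of the linear map
\[
C(\eps)\times W\to\R^n,\qquad(\cc,\ww)\mapsto\cc\circ\pphi+\ww,
\]
is the line spanned by $(\bm1,-\pphi)$. Its image therefore has dimension $\kappa(\eps)+\dim W-1$, and this is at most $K$ by Lemma \ref{lem:courant}.
\end{proof}

\subsection{Part II: A Basis of One Eigenspace}

\begin{proposition}\label{prop:eigenspace}
Let $\lambda$ have index $k$ and multiplicity $r$. Then $E_\lambda$ has an orthonormal basis $\ppsi_1,\dots,\ppsi_r$ such that each $\ppsi_s$ is full in $E_\lambda$ and has a signing with at most $k+s-1$ path domains.
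\end{proposition}

\begin{proof}
Let $S=\supp E_\lambda$. We choose the vectors in order, maintaining the property that
\[
W_s=E_\lambda\cap\{\ppsi_1,\dots,\ppsi_{s-1}\}^\perp
\]
has support $S$. This holds for $s=1$. Given $W_s$, apply Proposition \ref{prop:key} with $K=k+r-1$ and $\dim W_s=r-s+1$. We obtain a vector $\ppsi_s$ that is full in $W_s$, and so in $E_\lambda$, and that has a signing with at most $k+s-1$ path domains. We may take it to be a unit vector. If $s=r$, we are done.

Suppose $s<r$. For $i\in S$, let $\bm u_i$ be the orthogonal projection of $\ee_i$ onto $W_s$. Then $\ww(i)=\langle\ww,\bm u_i\rangle$ for $\ww\in W_s$, and so $\bm u_i\ne0$. As $\dim W_s\ge2$, by \eqref{eq:stable} we can move $\ppsi_s$ slightly on the unit sphere of $W_s$, keeping its signs, so that it is parallel to no $\bm u_i$. Then no $\bm u_i$ is orthogonal to $W_{s+1}=W_s\cap\ppsi_s^\perp$. This says that $\supp W_{s+1}=S$.
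\end{proof}

\subsection{Part III: An Open Set of Bases}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
List the bases from Proposition \ref{prop:eigenspace} one after another, in increasing order of eigenvalue. This gives $(\pphi_1^*,\dots,\pphi_n^*)\in\mathcal B$ such that each $\pphi_k^*$ is full in $E_{\lambda_k}$ and has a signing $\eps_k$ with $\kappa(\eps_k)\le k$. By Lemma \ref{lem:frustration}, $\NN(\eps_k)\le k+\ff$. Let
\[
\Phi=\{(\pphi_1,\dots,\pphi_n)\in\mathcal B\mid \sgn\pphi_k=\sgn\pphi_k^*\text{ for all }k\}.
\]
This set is non-empty, it is open in $\mathcal B$ by \eqref{eq:stable}, and $\eps_k$ is a signing of the $k^{th}$ vector of each of its members.
\end{proof}

\begin{remark}
The argument is constructive. Proposition \ref{prop:key} uses minimality only to obtain \eqref{eq:rigid}, which can be tested by solving a linear system. Starting from any full vector and any signing of it, at most $n-1$ replacements $(\pphi,\eps)\mapsto(\pphi',\eps')$ lead to a pair satisfying \eqref{eq:rigid}.
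\end{remark}

\begin{example}
Let $M$ be the Laplacian of a star with center $1$ and $n\ge4$ vertices. The eigenvalue $1$ has index $2$, and $W=E_1$ consists of the vectors that vanish at the center and sum to zero. Take $\pphi$ full in $W$ and $\eps(1)=1$. Each negative leaf is then a path domain, and the remaining vertices form one more. If $i$ and $j$ are distinct negative leaves, then $\cc=\ee_i/\pphi(i)-\ee_j/\pphi(j)$ violates \eqref{eq:rigid}, since $\cc\circ\pphi=\ee_i-\ee_j\in W$. The replacement with a small $t<0$ makes leaf $i$ positive and changes no other sign. Repeating this leaves one negative leaf, and so two domains.
\end{example}

\section{Nodal Count of Random Signed Graphs}\label{sec:random}

In this section, we prove Theorem \ref{thm:random}. A \emph{good clique} of a state is a non-empty set of vertices, any two of which are joined by a good edge. Such a set induces a nodal subgraph. We partition the vertices into good cliques greedily, as in Grimmett and McDiarmid's coloring of random graphs \cite{gm}. Greedy coloring is known to fail with extremely small probability (see, e.g., \cite{kv}), which permits a union bound over states. Union bounds over sign patterns were applied to nodal domains in \cite{dll,mu}.

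\begin{proof}[Proof of Theorem \ref{thm:random}]
Let $\ell=\log n/(2\log(1/\rho))$, so that $\rho^\ell=n^{-1/2}$, and let $t=\lceil n^{4/5}\rceil$. Consider a state $\eps$ together with disjoint non-empty sets $V_1,\dots,V_t\subset[n]$, each of size at most $\ell$. Call this choice an \emph{obstruction} if, for all $a<b$, the least vertex of $V_b$ is not joined by good edges to all of $V_a$.

For a fixed choice, each of these $\binom t2$ conditions holds with probability at most $1-\rho^\ell$. The conditions are independent, since the one for $(a,b)$ involves only pairs with one end in $V_a$ and the other in $V_b$. There are at most $2^n(t+1)^n$ choices, so an obstruction exists with probability at most
\[
2^n(t+1)^n\big(1-n^{-1/2}\big)^{\binom t2}\le\exp\Big(O(n\log n)-\big(\tfrac12-o(1)\big)n^{11/10}\Big)\le e^{-n}
\]
for large $n$.

Suppose there is no obstruction, and let $\eps$ be any state. Partition $[n]$ by repeatedly removing a good clique that is maximal under inclusion among the remaining vertices. By maximality, no vertex is joined by good edges to all of a clique removed before it. Hence fewer than $t$ of the cliques have size at most $\ell$, since $t$ of them, in order of removal, would form an obstruction. At most $n/\ell$ of the cliques are larger. Therefore, for large $n$,
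\[
\NN(\eps)\le\frac n\ell+t\le3\log(1/\rho)\,\frac n{\log n}.\qedhere
\]
\end{proof}

\begin{remark}
Intersecting these cliques with the support of a vector gives the same upper bound for the strong nodal count of \cite{mu}, in which zero entries are discarded instead of signed.
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{courant} R.~Courant. Ein allgemeiner Satz zur Theorie der Eigenfunktionen selbstadjungierter Differentialausdr\"ucke. \emph{Nachr. Ges. Wiss. G\"ottingen}, pages 81--84, 1923.

\bibitem{davies} E.~B. Davies, G.~M.~L. Gladwell, J.~Leydold, and P.~F. Stadler. Discrete nodal domain theorems. \emph{Linear Algebra Appl.}, 336:51--60, 2001.

\bibitem{dll} Y.~Dekel, J.~R. Lee, and N.~Linial. Eigenvectors of random graphs: nodal domains. \emph{Random Structures Algorithms}, 39:39--58, 2011.

\bibitem{duval} A.~M. Duval and V.~Reiner. Perron-Frobenius type results and discrete versions of nodal domain theorems. \emph{Linear Algebra Appl.}, 294:259--268, 1999.

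\bibitem{fiedler} M.~Fiedler. Eigenvectors of acyclic matrices. \emph{Czechoslovak Math. J.}, 25:607--618, 1975.

\bibitem{friedman} J.~Friedman. Some geometric aspects of graphs and their eigenfunctions. \emph{Duke Math. J.}, 69:487--525, 1993.

\bibitem{fls} J.~Friedman, T.~Ling, and S.~Saha. Urschel nodal domains via perturbation theory. arXiv:2605.11241, 2026.

\bibitem{ge} C.~Ge and S.~Liu. Symmetric matrices, signed graphs, and nodal domain theorems. \emph{Calc. Var. Partial Differential Equations}, 62, 2023. arXiv:2201.00198.

\bibitem{gladwell} G.~M.~L. Gladwell and H.~Zhu. Courant's nodal line theorem and its discrete counterparts. \emph{Quart. J. Mech. Appl. Math.}, 55:1--15, 2002.

\bibitem{gm} G.~R. Grimmett and C.~J.~H. McDiarmid. On colouring random graphs. \emph{Math. Proc. Cambridge Philos. Soc.}, 77:313--324, 1975.

\bibitem{kv} M.~Krivelevich and V.~H. Vu. Approximating the independence number and the chromatic number in expected polynomial time. \emph{J. Comb. Optim.}, 6:143--155, 2002.

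\bibitem{lin} J.~C.-H. Lin. Congruent quotient matrix, nodal domain, and nodal count. arXiv:2611.00789, 2026.

\bibitem{mu} T.~McKenzie and J.~Urschel. Nodal decompositions of a symmetric matrix. arXiv:2305.10598, 2023.

\bibitem{mohammadian} A.~Mohammadian. Graphs and their real eigenvectors. \emph{Linear Multilinear Algebra}, 64:136--142, 2016.

\bibitem{urschel} J.~C. Urschel. Nodal decompositions of graphs. \emph{Linear Algebra Appl.}, 539:60--71, 2018.

\bibitem{uz} J.~C. Urschel and L.~T. Zikatanov. Spectral bisection of graphs and connectedness. \emph{Linear Algebra Appl.}, 449:1--16, 2014.

\end{thebibliography}
}

\end{document}
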